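\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CK}{\mathcal{K}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title[Twisted doubles and Kodaira dimension one]{Twisted doubles of ruled surfaces and the geography of Kodaira dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baldridge and Li proved that every admissible triple of integers is the signature, first Betti number and degeneracy of a minimal symplectic 4--manifold of Kodaira dimension 1. We give a short proof in which one construction produces all the triples, with no division into cases. Two copies of a blown-up ruled surface are summed along a double section, and the gluing map is chosen by linear algebra. Minimality follows from divisibility of the canonical class, so neither gauge theory nor pseudoholomorphic curves are needed.
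\end{abstract}

\maketitle

\section{Introduction}

A closed symplectic 4--manifold $(M,\omega)$ is \emph{minimal} if it contains no symplectically embedded sphere of square $-1$. Its Kodaira dimension $\kappa\in\{-\infty,0,1,2\}$ is then read off from the signs of two numbers formed from the canonical class $K_\omega$ (see \cite{Li}). The value that concerns us is
$$\kappa(M,\omega)=1\quad\Longleftrightarrow\quad K_\omega^2=0\ \text{ and }\ K_\omega\cdot[\omega]>0.$$

Manifolds of this kind can have any finitely presented fundamental group \cite{Gompf}, so one asks for their numerical invariants rather than for a list. Because $K_\omega^2=2\chi+3\sigma$ vanishes, the signature $\sigma$ and the first Betti number $b_1$ determine the other Betti numbers. Baldridge and Li \cite{BL} added a third invariant, which records the failure of the Hard Lefschetz property. The next two definitions are theirs. Cohomology has real coefficients unless others are shown.

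\begin{defn}
The \emph{degeneracy} of $(M,\omega)$ is
$$d(M,\omega)=\dim\ker\big(\cup[\omega]\colon H^1(M)\to H^3(M)\big).$$
\end{defn}

\begin{defn}
A triple of integers $(a,b,c)$ is \emph{admissible} if $a=-8n$ for an integer $n\ge0$ and
$$0\le c\le b,\qquad b\equiv c \pmod 2,\qquad b\ge 2+a/4=2-2n.$$
\end{defn}

By Poincar\'e duality, $d(M,\omega)$ is the dimension of the radical of the skew form
$$Q_M(\alpha,\beta)=\int_M\alpha\cup\beta\cup[\omega]$$
on $H^1(M)$, which accounts for the parity condition. Our aim is a simpler proof of the main result of \cite{BL}.

\begin{theorem}[Baldridge--Li]\label{thm:main}
Every admissible triple equals $(\sigma(M),b_1(M),d(M,\omega))$ for some minimal symplectic 4--manifold $(M,\omega)$ with $\kappa(M,\omega)=1$.
\end{theorem}

The proof in \cite{BL}, the only earlier one we know, has two stages. For $a=0$ it uses three families of circle bundles over mapping tori, selected according to the parity of $b$ and the value of $c$, and it refers to the arguments of \cite{Bald} for their Kodaira dimension. For $a<0$ it sums one of these families with the elliptic surfaces $E(n)$, or with Dolgachev surfaces when $a=-8$, and applies the minimality theorem of Li and Stipsicz \cite{LS}.

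Here every example is the double of a blown-up ruled surface along a curve $\Sigma$, twisted by a diffeomorphism $\psi$ of $\Sigma$. The first cohomology of the double is the intersection of two subspaces of $H^1(\Sigma)$, and $Q_M$ is a multiple of the intersection form of $\Sigma$. The inequality $b\ge2-2n$ is exactly the dimension count that allows us to prescribe this intersection. Apart from the symplectic sum, which we write out, only textbook facts are used.

The construction itself is not new. Twisted doubles of blown-up ruled surfaces were used by Ozbagci and Stipsicz \cite{OS} and Korkmaz \cite{Kor} to obtain noncomplex Lefschetz fibrations. Fintushel and Stern \cite{FS} described knot surgery on $E(n)$ in this way, with summands and curves of the same type as ours. Usher \cite{U2} obtained torus bundles over the torus by summing ruled surfaces along double sections of genus one. Akhmedov \cite{Akh} sums ruled surfaces along unbranched multisections, computes $b_1$ from the relative position of two subspaces, and varies the gluing by transvections. What we add is the control of the degeneracy, over the whole admissible range, by gluing maps for which minimality is elementary.

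\section{A lemma on Dehn twists}

Let $\Sigma$ be a closed connected surface with an area form. Put $V=H^1(\Sigma)$, with intersection form $\langle\ ,\ \rangle$, and let $U$ be the complement of the zero section in $T^*\Sigma$. For an integer $m\ge2$, call a diffeomorphism of $\Sigma$ \emph{$m$--trivial} if it induces the identity on $H^1(U;\BZ/m)$. This group is finite, so every diffeomorphism has an $m$--trivial positive power.

\begin{lemma}\label{lem:twist}
Let $W\subset H\subset V$ be subspaces spanned by rational classes, with $H$ symplectic and
$$\dim H-\dim W\le\dim V-\dim H.$$
For every $m\ge2$ there is an $m$--trivial area preserving diffeomorphism $\psi$ of $\Sigma$ such that $\{x\in H\mid\psi^*x\in H\}=W$.
\end{lemma}

\begin{proof}
Let $r=\dim H-\dim W$. Choose a rational basis $u_1,\dots,u_r$ of $W^\perp\cap H$. By the inequality we can also choose independent rational classes $w_1,\dots,w_r\in H^\perp$. Since $V=H\oplus H^\perp$, the classes $v_i=u_i+w_i$ are independent modulo $H$, and
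$$W=\{x\in H\mid\langle x,v_i\rangle=0\text{ for all }i\}.$$
Rescale $v_i$ to be integral and primitive. It is then dual to a simple closed curve, and the Dehn twist about that curve acts on $V$ by $x\mapsto x\pm\langle x,v_i\rangle v_i$ \cite[Chapter 6]{FM}. The twist is a shear of an annulus, so we may take it to preserve area. Let $\tau_i$ be an $m$--trivial positive power of it. Then
$$\tau_i^*x=x+k_i\langle x,v_i\rangle v_i,\qquad k_i\ne0.$$

Set $\psi=\tau_1\circ\dots\circ\tau_r$, so that $\psi^*=\tau_r^*\cdots\tau_1^*$. Every $x\in W$ is fixed by $\psi^*$. If $x\in H\setminus W$, let $i$ be the first index with $\langle x,v_i\rangle\neq0$. Then $\psi^*x-x$ is a combination of $v_i,\dots,v_r$ in which $v_i$ has the nonzero coefficient $k_i\langle x,v_i\rangle$. Hence $\psi^*x\notin H$.
\end{proof}

\section{Twisted doubles}

The manifolds of this section depend on integers $n\ge0$ and $h\ge2$ and on a gluing map $\psi$. We denote them by $M(n,h;\psi)$, and we put
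$$m=2h-2+n\ge2.$$

\medskip\noindent{\bf The ruled surface}\quad
Choose $2n$ distinct points on a compact Riemann surface $C$ of genus $h$. The line bundle of this divisor has $2^{2h}$ holomorphic square roots; let $L$ be a nontrivial one. Thus $L^2$ has a holomorphic section $s$ whose zeros are simple and are the chosen points. The smooth curve
$$\Sigma=\{y\in L\mid y^2=s\}$$
is a double cover of $C$. It is connected, since otherwise it would consist of two disjoint sections $\pm y$, and these would trivialize $L$. By the Riemann--Hurwitz formula its genus is $m+1$. Its normal bundle is the pullback of $L^2$, of degree $4n$.

Compactify $L$ to a $\mathbb{CP}^1$--bundle over $C$ and blow up $4n$ points of $\Sigma$. We get a projective surface $p\colon R\to C$ in which the proper transform, still called $\Sigma$, has square zero. Let $f\in H^2(R;\BZ)$ be the class of a fiber, so that $f\cdot\Sigma=2$. Then
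\begin{equation}\label{eq:R}
\sigma(R)=-4n,\qquad\chi(R)=4-4h+4n,\qquad K_R+[\Sigma]=mf.
\end{equation}
To see the last formula, note that before blowing up $K+[\Sigma]$ has degree $-2+2=0$ on a fiber. It is therefore a multiple of $f$, and the adjunction formula $(K+[\Sigma])\cdot\Sigma=2m$ determines the multiple. Each blow-up adds an exceptional class to $K$ and subtracts it from $[\Sigma]$.

The map $p^*\colon H^1(C)\to H^1(R)$ is an isomorphism, and pullback from $C$ to $\Sigma$ doubles the intersection form. So restriction identifies $H^1(R)$ with a symplectic subspace $H\subset V=H^1(\Sigma)$ spanned by rational classes, and
\begin{equation}\label{eq:dim}
\dim H=2h,\qquad\dim V-\dim H=2h-2+2n.
\end{equation}

\medskip\noindent{\bf The double}\quad
Fix a K\"ahler form $\omega_R$, let $\omega_\Sigma$ be its restriction to $\Sigma$, and let $A$ be the area of a fiber. The symplectic neighborhood theorem identifies a neighborhood of $\Sigma$ with the product of $\Sigma$ and an open disk. Let $D$ be a smaller concentric closed disk, of area $\varepsilon<A/2$, and put $R^\circ=R\setminus(\Sigma\times\operatorname{int}D)$. Near $\Sigma\times\partial D$ we have $\omega_R=\omega_\Sigma+dt\wedge d\theta$, where $\theta$ is the angle and $t$ is half the squared radius, shifted to vanish on $\partial D$.

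If $\psi$ is an area preserving diffeomorphism of $\Sigma$, then
$$(y,t,\theta)\longmapsto(\psi(y),-t,-\theta)$$
preserves this form. Using this map to glue a first copy of $R^\circ$ to a second along their boundaries, we obtain a closed connected symplectic manifold $(M,\omega)=M(n,h;\psi)$. This is the symplectic sum of \cite{Gompf,MW}.

One integral will compute both $Q_M$ and $K_\omega\cdot[\omega]$. Call closed forms $\xi_1,\xi_2$ on $R$ a \emph{matched pair} if near $\Sigma\times D$ both are pulled back from $\Sigma$, and $\xi_1|_\Sigma=\psi^*(\xi_2|_\Sigma)$. A matched pair glues to a closed form $\xi$ on $M$. Suppose that the $\xi_i$ are 2--forms whose classes are multiples of $f$, and let $I=\int_\Sigma\xi_1=\int_\Sigma\xi_2$. Then $[\xi_i]=\frac I2f$, and so
\begin{equation}\label{eq:int}
\int_M\xi\wedge\omega=\sum_{i=1}^2\Big(\int_R\xi_i\wedge\omega_R-\int_{\Sigma\times D}\xi_i\wedge\omega_R\Big)=(A-2\varepsilon)\,I.
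\end{equation}

The next three lemmas give the invariants of $M=M(n,h;\psi)$.

\begin{lemma}\label{lem:sig}
We have $\sigma(M)=-8n$ and $K_\omega^2=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:R} and Novikov additivity, $\sigma(M)=2\sigma(R)=-8n$. Also $\chi(M)=2\chi(R)-2\chi(\Sigma)=12n$. Hence $K_\omega^2=2\chi+3\sigma=0$.
\end{proof}

\begin{lemma}\label{lem:H1}
There is an isomorphism $H^1(M)\cong\{x\in H\mid\psi^*x\in H\}$ which carries $Q_M$ to $(A-2\varepsilon)\langle\ ,\ \rangle$.
\end{lemma}

\begin{proof}
The surjection $H_1(R^\circ;\BZ)\to H_1(R;\BZ)$ has kernel generated by the meridian of $\Sigma$. Twice the meridian bounds a punctured fiber, so $H^1(R^\circ)=H^1(R)\cong H$. On $\Sigma\times\partial D$ these classes are pulled back from $\Sigma$. The Mayer--Vietoris sequence therefore identifies $H^1(M)$ with the space of pairs $(x_1,x_2)\in H\oplus H$ satisfying $x_1=\psi^*x_2$. The isomorphism sends such a pair to $x_2$.

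Each such pair is represented by a matched pair of 1--forms. Indeed, choose a form $\eta$ on $\Sigma$ representing $x_2$. Representatives of the two classes on $R$ differ near $\Sigma\times D$ from the pullbacks of $\psi^*\eta$ and $\eta$ by exact forms, which can be removed using a cutoff function.

If $(\alpha_1,\alpha_2)$ and $(\beta_1,\beta_2)$ are matched pairs of 1--forms, then the products $\alpha_i\wedge\beta_i$ form a matched pair. Their classes come from $H^2(C)$, so they are multiples of $f$. Now apply \eqref{eq:int}.
\end{proof}

\begin{lemma}\label{lem:K}
We have $K_\omega\cdot[\omega]>0$. If $\psi$ is $m$--trivial, then $K_\omega\equiv0\pmod m$, and $M$ is minimal of Kodaira dimension 1.
\end{lemma}

\begin{proof}
We first describe the canonical bundle of $M$. We regard complex line bundles as oriented plane bundles, and identify $\Lambda^{1,0}\Sigma$ with $T^*\Sigma$ by taking real parts. Choose a smooth complex coordinate $z$ near $D$ which vanishes at the center and equals $e^{t+i\theta}$ near $\partial D$. The gluing map is then $(y,z)\mapsto(\psi(y),1/z)$.

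Let $J$ be a compatible almost complex structure on $R$ which near $\Sigma\times D$ is the product of some $j$ on $\Sigma$ with the structure defined by $z$. Let $\CK$ be the bundle of $(2,0)$--forms with a simple pole allowed along $\Sigma$. Thus $\CK$ is the canonical bundle over $R^\circ$, and near $\Sigma\times D$ it is identified with the pullback of $T^*\Sigma$ by $\lambda\mapsto\lambda\wedge dz/z$. Its Euler class is $K_R+[\Sigma]=mf$. Any two such $J$ are joined by a path of such structures, so up to isomorphism $\CK$, together with this identification, is independent of $J$.

Using $\psi^*j$ on the first copy and $j$ on the second, we get a compatible almost complex structure on $M$. Since $z\mapsto1/z$ only changes the sign of $dz/z$, and the sign can be absorbed on one half, we conclude:
\begin{quote}
The canonical bundle of $M$ consists of two copies of $\CK|_{R^\circ}$, glued by the map that $\psi$ induces on $T^*\Sigma$.
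\end{quote}

Give the two copies of $\CK$ metrics and connections which near $\Sigma\times D$ are pulled back from $\Sigma$ and correspond under $\psi$. Their Euler forms are a matched pair in the class $mf$, and they glue to a representative of $K_\omega$. By \eqref{eq:int},
$$K_\omega\cdot[\omega]=2m(A-2\varepsilon)>0.$$

By the Gysin sequence, an Euler class vanishes modulo $m$ if and only if the complement of the zero section carries a class in $H^1(\,\cdot\,;\BZ/m)$ with value $1$ on the circle in each fiber. Choose such a class $\rho$ for $\CK$. Over $\Sigma\times D$ the complement of the zero section is $U\times D$, so there $\rho$ is pulled back from $U$. If $\psi$ is $m$--trivial, the two copies of $\rho$ therefore agree over $\Sigma\times\partial D$. By Mayer--Vietoris they extend to a class of the same kind for the canonical bundle of $M$. Hence $K_\omega\equiv0\pmod m$.

A symplectic sphere $E$ of square $-1$ would have $K_\omega\cdot E=-1$ by adjunction, which is impossible since $m\ge2$. So $M$ is minimal, and Lemma \ref{lem:sig} gives $\kappa=1$.
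\end{proof}

\begin{rem}
This description of the canonical bundle of a sum is standard; compare \cite{IP,Ham}. The restriction of $\rho$ to $U$ is an $m$--th root of $T^*\Sigma$, and the action of mapping classes on such roots was studied by Sipe \cite{Sipe}. Deducing minimality from divisibility is also an old idea: it is why the spin examples of \cite{Gompf} are minimal. Here it replaces the general minimality theorems for symplectic sums \cite{LS,U1}.
\end{rem}

\section{Proof of Theorem \ref{thm:main}}

Let $(a,b,c)$ be admissible, and write $a=-8n$ and $b=2l+c$. Take any $h\ge\max\{2,b\}$, and form $R$, $\Sigma$ and $H$ as above. Let $e_1,e_1',\dots,e_h,e_h'\in H$ be the pullback of a standard symplectic basis of $H^1(C;\BZ)$, and put
$$W=\operatorname{span}(e_1,e_1',\dots,e_l,e_l',\ e_{l+1},\dots,e_{l+c}).$$
Then $\dim W=b$, and the radical of $\langle\ ,\ \rangle$ on $W$ has dimension $c$.

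By \eqref{eq:dim}, the inequality in Lemma \ref{lem:twist} reads $2h-b\le2h-2+2n$. This is the admissibility condition $b\ge2-2n$. So there is an $m$--trivial area preserving $\psi$ with $\{x\in H\mid\psi^*x\in H\}=W$.

The manifold $M(n,h;\psi)$ has signature $a$ by Lemma \ref{lem:sig}. It has first Betti number $b$ and degeneracy $c$ by Lemma \ref{lem:H1}. It is minimal of Kodaira dimension 1 by Lemma \ref{lem:K}. \qed

\end{document}
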